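\documentclass{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dt}{\mathrm{d}_{\mathsf T}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\large\bf POISSON-NIJENHUIS STRUCTURES ON LIE ALGEBROIDS\\
BY TRANSPORT OF STRUCTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The theorem of Grabowski and Urba\'nski on the Poisson maps and Lie
bialgebroids of a Poisson-Nijenhuis structure $(P,N)$ is deduced from the
Leibniz rule for the product $NP$ and a reduction to invertible $N$.
\end{abstract}

\section{INTRODUCTION}

Poisson-Nijenhuis structures were introduced by Magri and Morosi \cite{MM},
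developed by Kosmann-Schwarzbach and Magri \cite{KSM}, and related to the Lie
bialgebroids of Mackenzie and Xu \cite{MX} in \cite{KS2}. For such a structure
$(P,N)$ on an arbitrary Lie algebroid $E$, Grabowski and Urba\'nski
\cite[Theorem~3.5]{GU} showed that $NP$ is Poisson, that $P$ and $N$ give a
commutative square of Poisson maps, and that the corners of this square form
four Lie bialgebroids. This note contains a short proof of the whole theorem.

Three assertions carry the difficulty. The first is that $N$ is a Poisson map.
In \cite{GU} it rests on an identity of \cite{KSM}, which expresses the torsion
of $N^*$ for the Koszul bracket through the torsion of $N$ and the concomitant
of $P$ and $N$. The other two are the Jacobi identity for the bracket deformed
by $N$ and the compatibility of this bracket with the Koszul bracket of $P$.
They are obtained in \cite{GU} from the Nijenhuis-Richardson calculus. Later
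treatments use the differential of the concomitant \cite{CDN}, the big bracket
on a graded cotangent bundle \cite{KSR,ALN}, or generalized derivations
\cite{Dr,BDN}.

We need none of these tools. We describe the Koszul bracket by its cobracket
$X\mapsto-\Lie_XP$, and the first assertion becomes
\[
\Lie_{NX}(NP)=N(\Lie_XP)N^*,
\]
which is one application of the Leibniz rule. The other two assertions then
require no computation. If $N$ is invertible, it identifies the lower row of
the square with the upper row, and the only bialgebroid in question which is
not given by a bivector with one which is. The general case follows on
replacing $N$ by $N+t\,\id$.

The ingredients have a history. The form in which we use the hypotheses is a
rearrangement of the conditions of \cite{MM}, and the tensors $\Lie_XN$ are
also the basic objects of \cite{Dr,BDN}. The use of the pencil $N+t\,\id$ to
trivialize the deformation of a bracket is classical \cite{Do,CGM}, and
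Monterde \cite{Mo} obtained the Poisson-Nijenhuis hierarchy from a family of
structures depending on parameters. That $N$ is a morphism of bialgebroids is
implicit in \cite{GU} and explicit, in a more general setting, in \cite{CDN}.
There it is derived from the torsion identity, after the bialgebroid condition
has been verified separately. Our contribution is to prove the morphism
property first, directly, and to derive the rest from it.

Section~2 fixes the language and recalls, with proofs, what is needed about a
single bivector. The argument itself is in Section~3.

\section{LINEAR BIVECTOR FIELDS AND COMPLETE LIFTS}

All vector bundles have the same base $M$, and all bundle maps cover the
identity. We identify $Q\in\Gamma(\wedge^2V)$ with the map $Q\colon V^*\to V$
given by $\langle Q\alpha,\beta\rangle=Q(\alpha,\beta)$. A bundle map
$A\colon V\to V'$ then sends $Q$ to $AQA^*$. An endomorphism $N$ of $V$ extends
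to a derivation $\ii_N$ of $\Gamma(\wedge V)$, and $\ii_NQ=NQ+QN^*$. A local
basis $(e_i)$ of $V$ gives coordinates $(x^a,y^i)$ on $V$ and $(x^a,\xi_i)$ on
$V^*$. The vertical lift $\vv$ replaces each $e_i$ by $\partial_{y^i}$. For
$\alpha\in\Gamma(V^*)$, the corresponding linear function on $V$ is denoted by
$\iota\alpha$.

A {\em pre-Lie algebroid} structure on $V^*$ is a skew-symmetric bracket on
$\Gamma(V^*)$ together with an anchor $a\colon V^*\to\mathsf TM$ such that
$[\alpha,f\beta]=f[\alpha,\beta]+a(\alpha)(f)\beta$. It can be recorded as a
{\em linear bivector field} $\Pi$ on $V$, with the brackets
\[
\{\iota\alpha,\iota\beta\}=\iota[\alpha,\beta],\qquad
\{\iota\alpha,f\}=a(\alpha)f,\qquad \{f,g\}=0
\]
for $f,g\in C^\infty(M)$. It can also be recorded as its {\em differential},
the derivation $\delta$ of degree $1$ of $\Gamma(\wedge V)$ given by
\begin{equation}\label{cartan}
\begin{split}
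\langle\delta f,\alpha\rangle&=a(\alpha)f,\\
(\delta X)(\alpha,\beta)&=a(\alpha)\langle X,\beta\rangle
-a(\beta)\langle X,\alpha\rangle-\langle X,[\alpha,\beta]\rangle .
\end{split}
\end{equation}
Evaluating these formulae on a basis, we get
\begin{equation}\label{local}
\Pi=-y^l\,\vv(\delta e_l)+\vv(\delta x^a)\wedge\partial_{x^a}.
\end{equation}
The structure is a {\em Lie algebroid} if the bracket satisfies the Jacobi
identity. As is standard, this holds if and only if $\Pi$ is Poisson, and if
and only if $\delta^2=0$ (see \cite{Co,KSM}).

For an endomorphism $N$ of $V$, let $\J$ be the vertical vector field on $V$
with $\J(\iota\alpha)=-\iota(N^*\alpha)$, and put $\Pi_N=\Lie_{\J}\Pi$.

\begin{lem}\label{dict}
Let $\Pi$, $\Pi'$ be linear bivector fields on $V$, $V'$, with differentials
$\delta$, $\delta'$.
\begin{description}
\item[(a)] A bundle map $A\colon V\to V'$ relates $\Pi$ to $\Pi'$ if and only
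if $A^*$ preserves brackets and anchors, and if and only if
\[
\delta'f=A\,\delta f,\qquad \delta'(AX)=A(\delta X)A^*
\]
for all $f\in C^\infty(M)$ and $X\in\Gamma(V)$.
\item[(b)] The field $\Pi_N$ is linear. Its anchor is $a\circ N^*$, its bracket
is $[N^*\alpha,\beta]+[\alpha,N^*\beta]-N^*[\alpha,\beta]$, and its
differential is given by $f\mapsto N\delta f$ and
$X\mapsto\ii_N\delta X-\delta(NX)$.
\end{description}
\end{lem}

\begin{proof}
(a) Relatedness can be tested on the functions $f$ and $\iota\alpha$, and
$\iota\alpha\circ A=\iota(A^*\alpha)$. This gives the first equivalence. By
\eqref{cartan}, $A^*$ preserves anchors if and only if $\delta'f=A\delta f$,
and in that case
\[
\bigl(\delta'(AX)-A(\delta X)A^*\bigr)(\alpha,\beta)
=\langle X,\,[A^*\alpha,A^*\beta]-A^*[\alpha,\beta]'\rangle .
\]

(b) The bracket of functions defined by $\Pi_N$ is
$\J\{F,G\}-\{\J F,G\}-\{F,\J G\}$. On the functions $f$ and $\iota\alpha$ it
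gives the stated anchor and bracket. Substituting them in \eqref{cartan}, we
get the differential.
\end{proof}

Now let $\Lambda$ be a linear bivector field on $E^*$. We write $[\,,\,]$ and
$\rho$ for the bracket and the anchor on $E$, and $\dd$ for the differential.
For $X\in\Gamma(E)$, the operator given by $\Lie_Xf=\rho(X)f$ and
$\Lie_XY=[X,Y]$ extends to a derivation of all tensors of $E$ which commutes
with contractions. In particular, it commutes with transposition and obeys the
Leibniz rule for compositions of bundle maps. The bracket extends to the
Schouten bracket on $\Gamma(\wedge E)$, which satisfies the graded Jacobi
identity when $E$ is a Lie algebroid (see \cite{MX,KS1}). For
$P\in\Gamma(\wedge^2E)$, the operator $\delta_P=[P,\cdot\,]$ is the derivation
of degree $1$ with
\begin{equation}\label{deltaP}
\delta_Pf=-P\,\dd f,\qquad \delta_PX=-\Lie_XP .
\end{equation}
We say that $P$ is {\em Poisson for $\Lambda$} if $[P,P]=0$.

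In local coordinates, the {\em complete lift} of \cite{GU} is given by
\[
\dt^\Lambda X=\rho(X)(x^a)\,\partial_{x^a}+y^l\,\vv([e_l,X]),\qquad
\dt^\Lambda(X\wedge Y)=\dt^\Lambda X\wedge\vv Y+\vv X\wedge\dt^\Lambda Y,
\]
so that
\begin{equation}\label{lift}
\dt^\Lambda(P)=y^l\,\vv(\Lie_{e_l}P)-\vv(P\,\dd x^a)\wedge\partial_{x^a}.
\end{equation}
Comparison with \eqref{local} shows that {\em $\dt^\Lambda(P)$ is the linear
bivector field on $E$ whose differential is $\delta_P$}. The Jacobi identity
plays no part in this.

\begin{defn}
Linear Poisson tensors $\Lambda$ on $E^*$ and $\Pi$ on $E$ form a {\em Lie
bialgebroid} if the differential $\delta$ of $\Pi$ is a derivation of the
Schouten bracket defined by $\Lambda$:
\begin{equation}\label{bialg}
\delta[U,W]=[\delta U,W]+(-1)^{k-1}[U,\delta W],\qquad
U\in\Gamma(\wedge^kE),\ W\in\Gamma(\wedge E).
\end{equation}
\end{defn}

This is the notion of \cite{MX} in the form given in \cite{KS1}. Exchanging the
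roles of $\Lambda$ and $\Pi$ gives an equivalent definition \cite{MX,KS1}. The
following facts are also known \cite{KSM,MX}.

\begin{thm}\label{triang}
Let $\Lambda$ be a linear Poisson tensor on $E^*$ and let
$P\in\Gamma(\wedge^2E)$.
\begin{description}
\item[(a)] $P$ is Poisson for $\Lambda$ if and only if $-P\colon E^*\to E$
relates $\Lambda$ to $\dt^\Lambda(P)$.
\item[(b)] In that case $\dt^\Lambda(P)$ is Poisson and
$(\Lambda,\dt^\Lambda(P))$ is a Lie bialgebroid.
\end{description}
\end{thm}

\begin{proof}
(a) Write $[e_l,e_m]=c^k_{lm}e_k$, $\rho_l=\rho(e_l)$ and
$P=\frac12P^{jk}e_j\wedge e_k$. Then
\[
(\Lie_{e_l}P)^{jk}=\rho_lP^{jk}+c^j_{lm}P^{mk}+c^k_{lm}P^{jm}.
\]
Applying the derivation \eqref{deltaP} to $P$, we obtain the usual expression
\[
[P,P]^{ijk}=\sum_{\rm cycl}P^{il}\bigl(\rho_lP^{jk}+(\Lie_{e_l}P)^{jk}\bigr)
=2\sum_{\rm cycl}\bigl(P^{il}\rho_lP^{jk}+P^{il}P^{jm}c^k_{lm}\bigr).
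\]
The map $-P$ pulls $y^j$ back to $P^{jl}\xi_l$. It always preserves the
brackets $\{x^a,x^b\}=0$ and $\{y^j,x^a\}=P^{jl}\rho_lx^a$. For the remaining
brackets we have
\begin{align*}
\{P^{jl}\xi_l,P^{km}\xi_m\}_\Lambda
&=\bigl(P^{jl}\rho_lP^{ki}+P^{kl}\rho_lP^{ij}+P^{jl}P^{km}c^i_{lm}\bigr)\xi_i,\\
\{y^j,y^k\}_{\dt^\Lambda(P)}\circ(-P)&=-P^{il}(\Lie_{e_l}P)^{jk}\,\xi_i,
\end{align*}
and the difference is $\frac12[P,P]^{ijk}\xi_i$.

(b) By the graded Jacobi identity, $\delta_P$ satisfies \eqref{bialg} and
$\delta_P^2=\frac12[[P,P],\cdot\,]=0$.
\end{proof}

\section{POISSON-NIJENHUIS STRUCTURES AND THEIR LIE BIALGEBROIDS}

From now on $\Lambda$ is a linear Poisson tensor on $E^*$ and $N$ is an
endomorphism of $E$. We write $\Lambda_N$ for the deformation of $\Lambda$ by
the endomorphism $N^*$ of $E^*$. By Lemma~\ref{dict}(b), it defines a pre-Lie
algebroid structure on $E$ with the anchor $\rho\circ N$ and the bracket
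\begin{equation}\label{deformed}
[X,Y]_N=[NX,Y]+[X,NY]-N[X,Y]=\Lie_{NX}Y+(\Lie_XN)Y.
\end{equation}
One calls $N$ a {\em Nijenhuis tensor} if $[NX,NY]=N[X,Y]_N$ for all $X,Y$. By
\eqref{deformed}, this is the same as
\begin{equation}\label{nij}
\Lie_{NX}N=N\,\Lie_XN\qquad\text{for all }X\in\Gamma(E).
\end{equation}

\begin{defn}[\cite{GU}]\label{PN}
Let $P$ be Poisson for $\Lambda$ and let $N$ be a Nijenhuis tensor. The pair
$(P,N)$ is a {\em Poisson-Nijenhuis structure} for $\Lambda$ if
\[
{\rm(1)}\quad NP=PN^*,\qquad\qquad
{\rm(2)}\quad \dt^{\Lambda_N}(P)=\bigl(\dt^\Lambda(P)\bigr)_N .
\]
\end{defn}

Condition (1) says that $NP$ is skew-symmetric. We rewrite condition (2) in
terms of differentials.

\begin{lem}\label{compat}
Assume {\rm(1)}. Then {\rm(2)} is equivalent to
\begin{equation}\label{mm}
\Lie_{NX}P+(\Lie_XN)P=(\Lie_XP)N^*\qquad\text{for all }X\in\Gamma(E),
\end{equation}
and, if it holds, both sides of {\rm(2)} are equal to $\dt^\Lambda(NP)$.
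\end{lem}

\begin{proof}
We use \eqref{deltaP}, together with \eqref{deformed} for the left-hand side of
(2) and Lemma~\ref{dict}(b) for the right-hand side. The two differentials send
$f$ to $-PN^*\dd f$ and $-NP\,\dd f$, and both of these equal $\delta_{NP}f$.
They send $X$ to the negatives of
\[
\Lie_{NX}P+(\Lie_XN)P+P\,\Lie_XN^*
\qquad\text{and}\qquad
N\Lie_XP+(\Lie_XP)N^*-\Lie_{NX}P .
\]
The sum of these two expressions is $\Lie_X(NP+PN^*)=2\Lie_X(NP)$. Hence they
coincide if and only if the second equals $\Lie_X(NP)=(\Lie_XN)P+N\Lie_XP$,
which is \eqref{mm}. In that case both differentials are $\delta_{NP}$.
\end{proof}

\begin{thm}[Grabowski and Urba\'nski]\label{main}
Let $(P,N)$ be a Poisson-Nijenhuis structure for $\Lambda$. Then $NP$ is
Poisson for $\Lambda$, we have $\dt^\Lambda(NP)=(\dt^\Lambda(P))_N$, and
\[
\begin{CD}
(E^*,\Lambda) @>{-P}>> (E,\dt^\Lambda(P))\\
@V{N^*}VV @VV{N}V\\
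(E^*,\Lambda_N) @>{-P}>> (E,\dt^\Lambda(NP))
\end{CD}
\]
is a commutative diagram of Poisson manifolds and Poisson maps. Each of the
tensors $\Lambda$, $\Lambda_N$ forms a Lie bialgebroid with each of the tensors
$\dt^\Lambda(P)$, $\dt^\Lambda(NP)$.
\end{thm}

\begin{proof}
The square commutes by (1). By Lemma~\ref{compat}, the tensor in its lower
right corner is $\dt^\Lambda(NP)=(\dt^\Lambda(P))_N=\dt^{\Lambda_N}(P)$. By
Theorem~\ref{triang}, the upper row is a Poisson map of Poisson manifolds.

\smallskip
{\em The vertical arrows.} Since $N[X,Y]_N=[NX,NY]$ and the anchor of
$\Lambda_N$ is $\rho\circ N$, Lemma~\ref{dict}(a) shows that $N^*$ relates
$\Lambda$ to $\Lambda_N$. The Leibniz rule, \eqref{nij} and \eqref{mm} give
\begin{equation}\label{key}
\Lie_{NX}(NP)=N\bigl((\Lie_XN)P+\Lie_{NX}P\bigr)=N(\Lie_XP)N^* .
\end{equation}
Thus $\delta_{NP}(NX)=N(\delta_PX)N^*$, while $\delta_{NP}f=N\delta_Pf$ by
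\eqref{deltaP}. By Lemma~\ref{dict}(a), $N$ relates $\dt^\Lambda(P)$ to
$\dt^\Lambda(NP)$.

It follows that the diagonal $-NP$ relates $\Lambda$ to $\dt^\Lambda(NP)$. By
Theorem~\ref{triang}, $NP$ is Poisson for $\Lambda$, the tensor
$\dt^\Lambda(NP)$ is Poisson, and $\Lambda$ forms a Lie bialgebroid with both
tensors on the right. It remains to prove the assertions about $\Lambda_N$: it
is Poisson, $-P$ relates it to $\dt^\Lambda(NP)$, and it forms a Lie
bialgebroid with both tensors on the right.

\smallskip
{\em Invertible $N$.} The vertical arrows are now diffeomorphisms which carry
the upper row onto the lower row. Hence the lower row is a Poisson map of
Poisson manifolds. Since $\dt^\Lambda(NP)=\dt^{\Lambda_N}(P)$,
Theorem~\ref{triang}, applied to $\Lambda_N$ and $P$, shows that
$(\Lambda_N,\dt^\Lambda(NP))$ is a Lie bialgebroid. Finally, the bundle
automorphism $N$ carries the Lie algebroid $(E,[\,,\,]_N,\rho\circ N)$ to
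$(E,[\,,\,],\rho)$ and the differential $\delta_P$ to $\delta_{NP}$. So the
pair $(\Lambda_N,\dt^\Lambda(P))$ is isomorphic to the Lie bialgebroid
$(\Lambda,\dt^\Lambda(NP))$, and is itself a Lie bialgebroid.

\smallskip
{\em Arbitrary $N$.} For $t\in\mathbb R$, put $N_t=N+t\,\id$. Conditions (1)
and \eqref{mm} are linear in $N$ and hold for $\id$. Replacing $N$ by $N_t$
adds $t\Lie_XN$ to both sides of \eqref{nij}. Hence $(P,N_t)$ is a
Poisson-Nijenhuis structure. Over a relatively compact open subset of $M$, the
tensor $N_t$ is invertible for all large $t$, so for these $t$ the remaining
assertions hold there for $(P,N_t)$. Now
\[
\Lambda_{N_t}=\Lambda_N+t\Lambda,\qquad
\dt^\Lambda(N_tP)=\dt^\Lambda(NP)+t\,\dt^\Lambda(P).
\]
Therefore the Jacobi identity for $\Lambda_{N_t}$, the relatedness of these two
tensors by $-P$, and the two identities \eqref{bialg} are, for fixed arguments
and at a fixed point, polynomial equations in $t$. They hold for all large $t$,
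hence for $t=0$. Since relatively compact open sets cover $M$, the theorem
follows.
\end{proof}

{\bf Remark.} The classical hierarchy (cf.\ \cite{MM,KSM,Mo}) also follows from
\eqref{key}. Indeed, $Q=NP$ satisfies $NQ=QN^*$ and
\[
(\Lie_XQ)N^*=N(\Lie_XP)N^*+(\Lie_XN)PN^*=\Lie_{NX}Q+(\Lie_XN)Q,
\]
so $(NP,N)$ is again a Poisson-Nijenhuis structure. Shifting $N$ and iterating,
we see that $(N+t_1\id)\cdots(N+t_k\id)P$ is Poisson for $\Lambda$ for all real
$t_1,\dots,t_k$. The coefficients of the monic polynomials of degree $k$ with
real roots fill a set with non-empty interior in $\mathbb R^k$. Hence
$[N^iP,N^jP]=0$ for all $i,j\geq0$.

\end{document}
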